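\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\title{Rank 2 distributions with zero Wilczynski invariants\\
and submaximally symmetric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bracket generating rank 2 distribution with five-dimensional
cube on a manifold of dimension $n\geq5$ has zero generalized Wilczynski
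invariants if and only if it is equivalent, near every point, to the
distribution of the equation $z'=(y^{(n-3)})^2$. This was known for $n=5$ and
for distributions associated with Lagrangians. As a consequence, the symmetry
bound $2n-3$ and the list of models attaining it, found by Doubrov and Zelenko
under a nonvanishing assumption on these invariants, hold for all non-flat
distributions of this class.
\end{abstract}

\section{Introduction}

In the approach to geometric structures initiated by Agrachev, one linearizes a
flow of extremals and studies the resulting curves in Lagrangian Grassmannians,
the Jacobi curves \cite{AZ}. For a rank 2 distribution $D$ on an
$n$-dimensional manifold, the Jacobi curve of a generic abnormal extremal is
determined by a curve in a projective space of dimension $2n-7$. The classical
invariants \cite{Wil} of these projective curves give $n-4$ invariants of $D$,
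called its \emph{generalized Wilczynski invariants} \cite{Zvar,DZ13}.

For $n\geq6$, Doubrov and Zelenko \cite{DZ09} constructed a canonical frame on a
bundle of dimension $2n-1$ for every distribution of so-called maximal class.
Day and Zelenko \cite{DayZ} showed that a bracket generating distribution has
maximal class at generic points as soon as its cube $D^3$, the span of the
brackets of length at most 3, is five-dimensional. A normal Cartan connection
was constructed in \cite{DDZ}. When some generalized Wilczynski invariant is
nonzero, Doubrov and Zelenko \cite{DZ13} lowered the dimension of the bundle to
$2n-3$ and found the models with $2n-3$ symmetries. The purpose of this paper is
to settle the remaining case, in which all these invariants vanish.

We first recall the models. Put $m=n-3$. For $r=(r_1,\dots,r_m)\in\R^m$ let
$D_r$ be the distribution on $\R^n$, with coordinates $(x,y_0,\dots,y_m,z)$,
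spanned by
\begin{equation}\label{model}
X_1=\partial_x+\sum_{i=0}^{m-1}y_{i+1}\partial_{y_i}
+\Bigl(y_m^2+\sum_{i=1}^m r_iy_{m-i}^2\Bigr)\partial_z,
\qquad X_2=\partial_{y_m}.
\end{equation}
All these distributions are homogeneous.

\begin{definition}
A distribution is \emph{flat} at a point if its germ there is equivalent to a
germ of $D_0$. Following \cite{DZ13}, we call $r$ \emph{exceptional} if the
roots of
\begin{equation}\label{charpoly}
t^{2m}+\sum_{i=1}^m(-1)^ir_it^{2(m-i)},
\end{equation}
listed with multiplicity, form an arithmetic progression.
\end{definition}

Throughout the paper, $D$ is a $C^\infty$ bracket generating rank 2 distribution
on a connected manifold $M$ of dimension $n\geq5$, with $\dim D^3(q)=5$ for all
$q\in M$.

\begin{theorem}\label{main}
The generalized Wilczynski invariants of $D$ all vanish identically if and only
if $D$ is flat at every point of $M$.
\end{theorem}

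Nothing further is assumed about the class, the growth vector or the Tanaka
symbol, and the conclusion is not restricted to generic points. In particular,
every point of an open dense subset of $M$ has a neighborhood over which either
$D$ is flat or the $(2n-3)$-dimensional construction of \cite{DZ13} applies.
For symmetries we obtain the following.

\begin{theorem}\label{gap}
Suppose that $D$ fails to be flat at some point. Then its Lie algebra of
infinitesimal symmetries has dimension at most $2n-3$. If the dimension equals
$2n-3$, then there is a non-exceptional tuple $r$ such that $D$ is locally
equivalent to $D_r$ on an open dense subset of $M$.
\end{theorem}

The bound is attained by every $D_r$ with $r$ non-exceptional. The open dense
subset cannot in general be replaced by $M$ (Remark \ref{example}).

For $n=5$, Theorem \ref{main} follows from Cartan's work \cite{Cartan} and
Zelenko's identification \cite{Zcart} of the only generalized Wilczynski
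invariant with the Cartan quartic. The bound $7$ in that case is due to Cartan,
whose regularity assumption was removed in \cite{KT}. For $n\geq6$ the closest
earlier result is that of Doubrov and Zelenko \cite{DZvar}, who proved Theorem
\ref{main} for the distributions of equations $z'=f(x,y,\dots,y^{(m)})$. These
have growth vector $(2,3,5,6,\dots,n)$ and a symmetry lying in $D^3$. Symmetry
gaps for distributions were also studied by Kruglikov \cite{Kr} by means of
Tanaka theory. Note that the analogue of Theorem \ref{main} for scalar ordinary
differential equations is false \cite{Dou}.

The proof for $n\geq6$ has three steps, which follow the preliminaries of
section \ref{prelim}. In section \ref{symbol} we show that the abnormal
trajectories of the nilpotent approximation must be algebraic curves, and that
this determines the Tanaka symbol. In sections \ref{frame} and \ref{vanish} we
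attach a canonical frame to the field of rational normal curves on the manifold
of abnormal extremals and prove that it is flat. In section \ref{singular} we
exclude points of non-maximal class. Theorem \ref{gap} is proved in section
\ref{submax}.

Some of the tools are borrowed. Passing to the Tanaka symbol was used for the
maximal class problem in \cite{DayZ}, where the idea is credited to earlier
work. Fields of rational normal curves on solution spaces of differential
equations appear in \cite{Bryant,DT,Dou}. The normalization in section
\ref{frame} follows the scheme of Tanaka \cite{Tanaka}.

\section{Abnormal extremals, Jacobi curves and Wilczynski invariants}
\label{prelim}

\subsection{Known facts}
The material of this subsection can be found in \cite{Zvar,DZ09} and
\cite[sections 2--5]{DZ13}. For a local basis $X_1,X_2$ of $D$ put
\[
X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3],\quad
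F_i=(\ad X_1)^{i-1}X_2,
\]
and let $u_i(\lambda)=\lambda(X_i)$ for a covector $\lambda$. Let
$\pi\colon\mathcal M\to M$ be the projectivization of
$(D^2)^\perp\setminus(D^3)^\perp$. We denote a covector and its class by the
same letter. The manifold $\mathcal M$ is foliated by the abnormal extremals
(briefly, \emph{extremals}), which are given by
\begin{equation}\label{extremal}
\dot q=u_4X_2-u_5X_1,\qquad
\frac{d}{dt}\lambda(Z)=u_4\lambda([X_2,Z])-u_5\lambda([X_1,Z])
\end{equation}
for all vector fields $Z$. Their projections to $M$ are called
\emph{trajectories}. Every line in $D(q)$ is tangent to a trajectory.

Let $\gamma$ be a short segment of an extremal, and let $\phi$ be the projection
of a neighborhood of $\gamma$ onto the local space of extremals $N$. This space
is a contact manifold of dimension $2m+1$, so its contact hyperplane
$W_\gamma\subset T_\gamma N$ carries a symplectic form up to a factor. Put
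$\mathcal J=\pi_*^{-1}D$. The \emph{Jacobi curve}
$J(\lambda)=\phi_*\mathcal J(\lambda)$, $\lambda\in\gamma$, consists of
Lagrangian subspaces of $W_\gamma$. For $i\geq0$ let $J^{(i)}$ be its $i$th
osculating space and $J^{(-i)}$ the skew-orthogonal complement of $J^{(i)}$.
If $Y,Z$ is a basis of $D$ such that $\pi(\gamma)$ is an integral curve of $Y$,
then along $\gamma$
\begin{equation}\label{osc}
\begin{gathered}
\phi_*^{-1}J^{(i)}=\pi_*^{-1}\spn\{Y,Z,[Y,Z],\dots,(\ad Y)^iZ\}\quad(i\geq0),\\
\phi_*^{-1}J^{(-1)}=\pi_*^{-1}(\R Y),\qquad
\phi_*^{-1}W_\gamma=\pi_*^{-1}(\ker\lambda).
\end{gathered}
\end{equation}
(The first formula holds because $\pi_*$ turns differentiation along $\gamma$
into $\ad Y$, modulo $D$.) In particular
\begin{equation}\label{quot}
J/J^{(-1)}\cong D/\R Y,\qquad J^{(1)}/J\cong D^2/D,
\end{equation}
so \emph{every Jacobi curve is immersed}.

A point $\lambda$ is \emph{regular} if $J^{(m)}(\lambda)=W_\gamma$. The set
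$\mathcal R$ of regular points is open, and Zariski open in each fiber of $\pi$.
The distribution has \emph{maximal class} at the points of $\pi(\mathcal R)$.
Near a regular point, $J^{(1-m)}$ is a nondegenerate curve in
$\mathbb PW_\gamma$ whose $m$-dimensional osculating subspaces are the spaces
$J$, and this curve determines the symplectic form up to a factor. Its
Wilczynski invariants are the generalized Wilczynski invariants of $D$. They
are defined on $\mathcal R$, and they all vanish along an arc exactly when this
arc of $J^{(1-m)}$ lies on a rational normal curve. If they vanish on all of
$\mathcal R$, we call $D$ \emph{Wilczynski flat}. The distribution $D_0$ is
Wilczynski flat, which is one direction of Theorem \ref{main}.

We use three earlier results.

\begin{known}[{\cite[Theorem 1.2]{DayZ}}]\label{A}
The points of maximal class are dense in $M$.
\end{known}

\begin{known}[\cite{Cartan,DZ09}]\label{B}
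The symmetry algebra of a germ of $D_0$ is the split form of $G_2$ if $n=5$.
If $n\geq6$, it is $\mathfrak{gl}_2\ltimes\mathfrak{heis}_{2m+1}$, where
$\mathfrak{gl}_2$ acts irreducibly on the Heisenberg algebra modulo its center.
\end{known}

\begin{known}[{\cite[Theorem 2 and Corollary 1]{DZ13}}]\label{C}
If $D$ is not Wilczynski flat, then at each point of some nonempty open set the
germ of $D$ has at most $2n-3$ independent infinitesimal symmetries. If such a
germ has $2n-3$ of them, it is equivalent to a germ of $D_r$ with $r$
non-exceptional.
\end{known}

For $n=5$ all points have maximal class and Theorem \ref{main} is known. So
\emph{until the end of section \ref{singular} we assume $n\geq6$, that is,
$m\geq3$}.

\subsection{Non-regular extremals}

\begin{lemma}\label{invariant}
If $D$ is Wilczynski flat, then an extremal with one regular point consists of
regular points.
\end{lemma}

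\begin{proof}
It suffices to show that $\lambda(0)$ is regular if $\lambda(t)$ is regular for
small $t>0$. For these $t$ the space $J(t)$ lies on the curve $\Gamma$ of
$m$-dimensional osculating subspaces of one rational normal curve. This
$\Gamma$ is a compact $SL_2$-orbit in the Grassmannian, hence an embedded
circle. So $J(0)\in\Gamma$. Since $J$ is immersed, for small $t\geq0$ it is a
smooth reparametrization of an arc of $\Gamma$. It therefore has the same
osculating spaces as $\Gamma$ at $t=0$, and $J^{(m)}(0)=W_\gamma$.
\end{proof}

For $r=0$ the fields \eqref{model} generate a nilpotent Lie algebra
$\mathfrak m$ with basis $X_1,F_1,\dots,F_{m+1},X_5$, in which the only nonzero
brackets are
\begin{equation}\label{flatsymbol}
[X_1,F_i]=F_{i+1}\quad(1\leq i\leq m),\qquad [F_1,F_2]=X_5 .
\end{equation}
Here $X_5=-2\partial_z$ and $F_i=\pm\partial_{y_{m+1-i}}$ for $i\geq3$. Put
$\vartheta_i=dy_i-y_{i+1}dx$. We also need the scalings
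\begin{equation}\label{scaling}
\sigma_c(x,y_i,z)=(x,cy_i,c^2z),\qquad c>0,
\end{equation}
which preserve every $D_r$.

\begin{lemma}\label{lines}
Let $\gamma$ be a non-regular extremal of $D_0$. Then its trajectory is an
integral curve of $\partial_{y_m}$, and
$\lambda=\sum_{i\leq m-2}c_i\vartheta_i$ with constants $c_i$, $c_{m-2}\neq0$.
The spaces $J^{(\pm2)}$ are constant along $\gamma$, and $J/J^{(-2)}$ is the
curve of tangent lines of a twisted cubic in $\mathbb P(J^{(2)}/J^{(-2)})$ on
which $y_m$ is a projective parameter.
\end{lemma}

\begin{proof}
If $u_5\neq0$, take $Y=X_1+v(x)X_2$ and $Z=X_2$ in \eqref{osc}. Then
$(\ad Y)^iZ\equiv F_{i+1}$ modulo $X_5$, so the extremal is regular. Hence
$u_5=0$ on $\gamma$, and the first assertion follows from \eqref{extremal}.
Taking $Y=X_2$ and $Z=X_1$, we see that $J^{(2)}=J^{(3)}$ has dimension $m+2$.
Thus $J^{(\pm2)}$ are constant, and $J/J^{(-2)}$ is a regular curve of
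Lagrangian planes in a four-dimensional space. It is the curve of tangent lines
of the nondegenerate curve $J^{(-1)}/J^{(-2)}$.

After a left translation of the group of $\mathfrak m$ we may assume that the
trajectory is the $y_m$-axis. The symmetries induced by
$y\mapsto y+sx^m/m!$, $z\mapsto z+2sy_{m-1}+s^2x$ preserve the forms
$\vartheta_i$ and translate this axis by $s$. They therefore act on $W_\gamma$
by a one-parameter group $e^{sA}$, and $J(s)=e^{sA}J(0)$. The scaling
$\sigma_c$ also preserves the extremal and conjugates $A$ to $cA$, so $A$ is
nilpotent. The nondegenerate curve $J^{(-1)}/J^{(-2)}$ is thus given by
polynomials of degree at most 3 in $s=y_m$.
\end{proof}

\section{Tanaka symbols of distributions with zero Wilczynski invariants}
\label{symbol}

\subsection{Nilpotent approximation}\label{approx}
We recall a standard construction (compare \cite{Bel}). Let $Z_1,\dots,Z_n$ be
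a frame near $q$, with positive integer weights $w_i$, such that
\begin{equation}\label{filtered}
[Z_i,Z_j]=\sum_{k:\ w_k\leq w_i+w_j}c_{ij}^kZ_k .
\end{equation}
The numbers $c_{ij}^k(q)$ with $w_k=w_i+w_j$ define a graded nilpotent Lie
algebra $\n$, the \emph{symbol} at $q$. In the exponential coordinates
$a\mapsto\exp(\sum a_iZ_i)(q)$ put
\[
\delta_\e(a)=(\e^{w_1}a_1,\dots,\e^{w_n}a_n),\qquad
Z_i^\e=\e^{w_i}\delta_\e^*Z_i .
\]
Then $Z_i^\e$ extends smoothly to $\e=0$, and the $Z_i^0$ are the
left-invariant fields of the group $\exp\n$. Indeed, the coordinates are
exponential for each frame $Z^\e$, and its structure functions
$\e^{w_i+w_j-w_k}c_{ij}^k\circ\delta_\e$ are smooth in $\e$. In exponential
coordinates the dual coframe is recovered from the structure functions by a
linear differential equation along rays.

If $Z_1,Z_2$ span $D$, let $D^{[\e]}$ be the span of $Z_1^\e,Z_2^\e$. For
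$\e>0$ the map $\delta_\e$ takes $D^{[\e]}$ to $D$.

A point is \emph{equiregular} if all the powers $D^i$ have constant rank near
it. Such points form an open dense set. At an equiregular point the
construction applies to a frame adapted to the flag $\{D^i\}$ and gives the
\emph{Tanaka symbol} $\n=\n_1\oplus\n_2\oplus\cdots$. It is generated by
$\n_1$, and $\n_1,\n_2,\n_3$ have dimensions $2,1,2$.

\emph{In the rest of this section $D$ is Wilczynski flat and $q$ is an
equiregular point of maximal class.}

\subsection{Algebraicity of the trajectories}

\begin{lemma}\label{algebraic}
Let $\n$ be the Tanaka symbol at $q$. Any two polynomial functions on $\exp\n$
are algebraically dependent along any trajectory of $D^{[0]}$.
\end{lemma}

\begin{proof}
Let $\widehat J(t)\in\Lambda^mW_\gamma$ be a Pl\"ucker vector of the Jacobi
curve of an extremal with $\lambda(0)=\lambda$. Denote by $h_\lambda(d)$ the
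dimension of the span of all derivatives at $t=0$, of orders $0,1,2,\dots$, of
$\widehat J(t)^d\in S^d(\Lambda^mW_\gamma)$. This number depends neither on the
parameter nor on the choice of $\widehat J$. Being a rank, it is lower
semicontinuous in $\lambda$, also in smooth families of distributions.

At a regular point of $D$ we can take
$\widehat J=\nu\wedge\nu'\wedge\dots\wedge\nu^{(m-1)}$ with
$\nu=(1,t,\dots,t^{2m-1})$. This is a polynomial of degree $m^2$, so
\begin{equation}\label{hilbert}
h_\lambda(d)\leq m^2d+1\qquad\text{for all }d .
\end{equation}
Regular points are dense over a neighborhood of $q$. Hence \eqref{hilbert}
holds at all points of $\mathcal M$ over this neighborhood. Letting $\e\to0$,
we obtain it for all extremals of $D^{[0]}$, regular or not. The Jacobi curve of
such an extremal is analytic, so $h_\lambda$ is the Hilbert function of its
Zariski closure $\Gamma$. Consequently $\dim\Gamma\leq1$.

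Let $\Delta$ be the grading derivation of $\n$. The algebra
$\mathfrak a=\R\Delta\ltimes\n$ acts by symmetries of $D^{[0]}$, through
dilations and left translations. It therefore acts on $N$, and evaluation at
$\gamma$ gives a linear map $\kappa\colon\mathfrak a\to T_\gamma N$. Let $g(t)$
be the trajectory. We have $\kappa(a)\in J(t)$ if and only if the value of the
field $a$ at $g(t)$ lies in $D^{[0]}$. In other words,
\[
\kappa^{-1}J(t)=\Ad_{g(t)}\mathfrak d,\qquad\text{where }
\mathfrak d=\R\Delta\oplus\n_1 .
\]
If $a\in\n$ normalizes $\mathfrak d$, then $[\Delta,a]\in\n_1$, so $a\in\n_1$.
Then $[a,\n_1]=0$, so $a=0$. Since $\exp\n$ acts unipotently, the map
$g\mapsto\Ad_g\mathfrak d$ is injective. Thus the semialgebraic set
\[
\{(g,\Lambda)\in\exp\n\times\Gamma:\ \Ad_g\mathfrak d=\kappa^{-1}\Lambda\}
\]
projects injectively to $\Gamma$ and has dimension at most 1. Its projection to
$\exp\n$ contains the arc $g(t)$, and the lemma follows.
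\end{proof}

\subsection{Computation of the symbol}
We use twice the elementary fact that a linear space of degenerate quadratic
forms on a plane has dimension at most 1.

\begin{proposition}\label{symbolprop}
There is a unique line $L\subset\n_1$ with $[L,\n_3]=0$. For any basis
$X_1,X_2$ of $\n_1$ with $X_2\in L$, the elements $X_1,F_1,\dots,F_{m+1},X_5$
form a basis of $\n$ whose only nonzero brackets are \eqref{flatsymbol}.
\end{proposition}

\begin{proof}
Given a basis $X_1,X_2$ of $\n_1$, let $x_1,x_2,x_3$ be the exponential
coordinates corresponding to $X_1,X_2,X_3$. We identify covectors with elements
of $\n^*$ by left translations. Along a trajectory of $D^{[0]}$,
\[
\dot x_1=-u_5,\qquad \dot x_2=u_4,\qquad
\dot x_3=\tfrac12(x_1\dot x_2-x_2\dot x_1).
\]

1. For $\mu\in\n_4^*$ the form $Q_\mu(a,b)=\mu([a,[b,X_3]])$ on $\n_1$ is
symmetric. Suppose that it is nondegenerate. Consider extremals on which
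$\lambda$ equals $\mu$ on $\n_4$ and vanishes in higher degrees; these
conditions are preserved by \eqref{extremal}. With $u=(u_4,u_5)$ and
$\bar x=(x_1,x_2)$ we have $\dot u=Q_\mu\dot{\bar x}$. Choose the initial data
so that $u=Q_\mu\bar x$ and $Q_\mu(\bar x,\bar x)=2$. Both relations persist,
and $\dot x_3=1$. The vector $\bar x\neq0$ solves a linear system whose constant
matrix is invertible and traceless. So one of $x_1,x_2$ is a nonconstant
function $\alpha e^{\rho t}+\beta e^{-\rho t}$ with $\rho\in\mathbb C$. It is
algebraically independent of $x_3$, contrary to Lemma \ref{algebraic}.

Thus all the forms $Q_\mu$ are degenerate. The map $\mu\mapsto Q_\mu$ is
injective and $n\geq6$, so $\dim\n_4=1$. The line $L$ is the kernel of $Q_\mu$,
$\mu\neq0$. Take $X_2\in L$. Then $X_5$ is central and $[F_1,F_3]=0$.

2. Suppose that $[F_1,F_s]\neq0$ for some $s\geq4$, and take the least such $s$.
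Consider extremals on which $\lambda$ vanishes in degrees greater than $s+1$,
$\lambda([F_1,F_s])=1$ and $u_5=-1$. These conditions are preserved, and
$b=\lambda(F_{s+1})$ is constant. For $p_i=\lambda(F_i)$, equations
\eqref{extremal} read
\[
\dot x_1=1,\qquad\dot x_2=p_3,\qquad \dot p_i=p_{i+1}\ \ (3\leq i<s),\qquad
\dot p_s=b+p_3 .
\]
The initial values of $p_3,\dots,p_s$ can be chosen freely. So there is a
trajectory with $x_1=t$ and $x_2=e^t-bt$, again contrary to Lemma
\ref{algebraic}.

3. Hence $[F_1,F_i]=0$ for all $i\geq3$. Since $X_5$ is central, the identity
\[
[X_1,[F_i,F_j]]=[F_{i+1},F_j]+[F_i,F_{j+1}]
\]
and induction on $i+j$ give $[F_i,F_j]=0$ for $i+j\geq4$. Therefore $\n$ is
spanned by $X_1$, $X_5$ and the $F_i$. As $\dim\n=m+3$, the last nonzero $F_i$
is $F_{m+1}$.
\end{proof}

The lines $L$ form a smooth subbundle of $D$ near $q$. For $n=6$ we will need a
finer filtration than $\{D^i\}$. Put
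\begin{equation}\label{w}
w=1\ \text{ if } m\geq4,\qquad w=2\ \text{ if } m=3 .
\end{equation}

\begin{lemma}\label{weights}
Let $X_1,X_2$ be a basis of $D$ near $q$ such that $X_2$ spans $L$. Give $X_1$,
$F_i$ $(1\leq i\leq m+1)$ and $X_5$ the weights $w$, $1+(i-1)w$ and $2+w$
respectively. This frame satisfies \eqref{filtered}, and its symbol is given by
\eqref{flatsymbol}.
\end{lemma}

\begin{proof}
For $m\geq4$ this is Proposition \ref{symbolprop}. Let $m=3$, so that
$X_2,X_1,X_3,X_5,X_4,F_4$ have weights $1,2,3,4,5,7$. By Proposition
\ref{symbolprop}, the brackets $[X_2,X_5]$, $[X_2,X_4]$ and $[X_1,X_5]$ lie in
$D^3$. This gives \eqref{filtered}.

It also shows that in \eqref{osc} the vector $(\ad Y)^3Z$ equals $u_5^2F_4$
modulo $D^3$, up to a nonzero factor. If $u_5\neq0$, the five vectors
$Y,Z,\dots,(\ad Y)^3Z$ are independent. If $u_5=0$, they lie in the
four-dimensional space $D^3\cap\ker\lambda$. So the non-regular set is
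$\{u_5=0\}$. By Lemma \ref{invariant} the derivative
$\dot u_5=u_4\lambda([X_2,X_5])$ vanishes on this set, which means that
$[X_2,X_5]\in D^2+\R X_5$. Hence $[X_2,X_5]=0$ in the symbol. The symbol has no
elements of weight 6, so $[X_1,X_5]=[X_2,X_4]=0$ in it. Then $[X_3,X_5]=0$ by
the Jacobi identity. The remaining brackets not listed in \eqref{flatsymbol}
have weight greater than 7.
\end{proof}

\section{Canonical frame over the manifold of abnormal extremals}\label{frame}

Let $V_j$ denote the irreducible $\mathfrak{sl}_2$-module of dimension $j+1$,
and put $V=V_{2m-1}$. Choose a basis $e_1,\dots,e_{2m}$ of $V$, elements
$E,H\in\mathfrak{sl}_2$ and an invariant symplectic form $\omega$ so that
\[
Ee_i=e_{i+1},\qquad He_i=(2i-2m-1)e_i,\qquad
\omega(e_i,e_j)=(-1)^i\delta_{i+j,2m+1},
\]
where $e_{2m+1}=0$. Let $C\subset V$ be the cone over the rational normal curve
$SL_2\cdot[e_1]$. Let $G\cong GL_2(\R)$ be the stabilizer of $C$ in $GL(V)$,
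with Lie algebra $\g=\mathfrak{sl}_2\oplus\R\,\mathrm{Id}$, and let $B\subset G$
be the stabilizer of $[e_1]$. Define the character $\chi$ of $\g$ by
$\omega(Au,v)+\omega(u,Av)=\chi(A)\omega(u,v)$. By the Clebsch--Gordan formula,
\begin{equation}\label{CG}
\Lambda^2V^*=\R\omega\oplus\Lambda_0^2,\qquad
\Lambda_0^2\cong V_4\oplus V_8\oplus\dots\oplus V_{4m-4}.
\end{equation}
The cone $C$ has the following property.

\begin{itemize}
\item[(I)] If $u_1,u_2,u_3\in C$ are pairwise non-proportional, then
$\omega(u_1,u_2)\neq0$, and the sum of the tangent planes
$\g u_1+\g u_2+\g u_3$ is direct.
\end{itemize}
The first part holds because $G$ moves $([u_1],[u_2])$ to $([e_1],[e_{2m}])$.
The second holds because a polynomial of degree at most $2m-1\geq5$ can have
arbitrary values and first derivatives at three points.

Let $D$ be Wilczynski flat and let $N$ be the space of extremals near a regular
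point. Each $\mathbb PW_\gamma$ contains a rational normal curve, which depends
smoothly on $\gamma$. The isomorphisms $p\colon V\to W_\gamma$ taking $C$ to the
cone over this curve are conformally symplectic. They form a principal
$G$-bundle $P\to N$. The map $\lambda\mapsto J^{(1-m)}(\lambda)$ locally
identifies $\mathcal R$ with an open subset of $P/B$. If $p$ lies over
$\lambda$, then
\begin{equation}\label{adapted}
p\bigl(\spn\{e_1,\dots,e_{m+i}\}\bigr)=J^{(i)}(\lambda).
\end{equation}
Each $p$ also fixes a generator of $T_\gamma N/W_\gamma$, namely the one for
which the bracket $\Lambda^2W_\gamma\to T_\gamma N/W_\gamma$ becomes $\omega$.

Choose a connection on $P$ and a line field on $N$ transversal to the contact
distribution. For $u\in V$ let $\xi_u(p)$ be the horizontal lift of $p(u)$. Let
$\eta(p)$ be the horizontal lift of the vector of the line field that
represents the generator. Together with the fundamental fields $A^*$,
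$A\in\g$, these fields form a frame on $P$. We have $[A^*,\xi_u]=\xi_{Au}$,
$[A^*,\eta]=\chi(A)\eta$ and
\begin{equation}\label{structure}
\begin{aligned}
{}[\xi_u,\xi_v]&=\omega(u,v)\eta+\xi_{T(u,v)}+R(u,v)^*,\\
[\eta,\xi_u]&=\theta(u)\eta+\xi_{Su}+U(u)^* .
\end{aligned}
\end{equation}
Here $T,R,\theta,S,U$ are $G$-equivariant functions on $P$, with values in
$\Lambda^2V^*\otimes V$, $\Lambda^2V^*\otimes\g$, $V^*$, $\mathfrak{gl}(V)$ and
$V^*\otimes\g$. For $S$ and $U$ the action of $G$ is twisted by the character
by which $\eta$ transforms.

Other choices lead to $\xi'_u=\xi_u+\Theta(u)^*$ and $\eta'=\eta+\xi'_a+A^*$,
where $\Theta$, $a$, $A$ are arbitrary equivariant functions with values in
$V^*\otimes\g$, $V$, $\g$. Then $T$ changes by
\[
\partial(\Theta,a)(u,v)=\Theta(u)v-\Theta(v)u-\omega(u,v)a .
\]

\begin{lemma}
The map $\partial$ is injective.
\end{lemma}

\begin{proof}
Let $\partial(\Theta,a)=0$. By (I), $a\in\g u+\g v$ for all non-proportional
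$u,v\in C$. Applying this to the three pairs of a triple as in (I), we get
$a=0$. Then $\Theta(u)v\in\g u\cap\g v=0$. Since $C$ spans $V$, it follows that
$\Theta=0$.
\end{proof}

Fix once and for all a $G$-invariant complement of the image of $\partial$, and
require $T$ to take values in it. This determines $\Theta$ and $a$. The
remaining freedom changes $R$ by $-\omega\otimes A$, and we remove it by
requiring
\begin{equation}\label{Rnorm}
R\in\Lambda_0^2\otimes\g .
\end{equation}
We call the resulting frame \emph{canonical}. Equivalences of distributions
preserve it, and it varies smoothly in smooth families of Wilczynski flat
distributions. We write $\nabla T$ for the equivariant function
$u\mapsto\xi_uT$.

\section{Vanishing of the structure functions}\label{vanish}

\subsection{Restrictions imposed by the symbol}
An equivariant function $\Phi$ on $P$ has \emph{order} $k$ if
$\Phi(cp)=c^k\Phi(p)$ for $c>0$. The functions $T$ and $\theta$ have order 1,
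while $S$ and $\nabla T$ have order 2. A \emph{component of type $V_j$} of such
a function is its composition with an equivariant projection onto a $G$-module
isomorphic to $V_j$ over $\mathfrak{sl}_2$.

\begin{lemma}\label{scalinglemma}
Let $\Phi$ be a component of $T$, $\theta$, $S$ or $\nabla T$, of type $V_j$
and order $k$. If $jw\geq k(w+2)$, with $w$ as in \eqref{w}, then $\Phi=0$.
\end{lemma}

\begin{proof}
Let $q$ be an equiregular point of maximal class, and let $X_2$ span $L$. Take
a point $\lambda$ over $q$ whose trajectory is transversal to $L$. Such points
form an open dense subset of $\mathcal R$. Choose $X_1$ so that this trajectory
is one of its integral curves. By \eqref{osc}, $\lambda$ annihilates $X_1$ and
all the $F_i$.

Apply subsection \ref{approx} to the frame of Lemma \ref{weights}. The
dilations $\delta_\e$ fix the class of $\lambda$. The limit $D^{[0]}$ is
identified with $D_0$, and $\lambda$ with the regular point $dz$ over the
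origin. Let $P_\e$ and $\Phi_\e$ be the bundle and the function attached to
$D^{[\e]}$. Choose points $p_\e\in P_\e$ over $\lambda$ that depend smoothly on
$\e\in[0,1]$.

The extremal of $D_0$ through $\lambda$ is the $x$-axis with the covector $dz$.
The scaling $\sigma_c$ fixes each of its points in $\mathcal M$. It therefore
fixes an arc of the rational normal curve pointwise, and so acts on $W_\gamma$
by a scalar. By \eqref{quot} this scalar is $c$. Hence
$\Phi_0(p_0)=c^k\Phi_0(p_0)$, and $\Phi_0(p_0)=0$.

Put $p=p_1\in P$. For $\e>0$ the map $\delta_\e$ takes $p_\e$ to $pb_\e$ for
some $b_\e\in B$. Consequently
\begin{equation}\label{limit}
\Phi(pb_\e)=\Phi_\e(p_\e)\longrightarrow0\qquad\text{as }\e\to0 .
\end{equation}
The matrix of $b_\e$ is triangular, and its diagonal entries $\beta_i$ form a
geometric progression: $|\beta_i|=c\,\tau^{i-m-1/2}$ with $c,\tau>0$. The
dilation acts on $D(q)/\R X_1$ by $\e$ and on $D^2(q)/D(q)$ by $\e^{1+w}$. By
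\eqref{quot} and \eqref{adapted},
\[
|\beta_m|\asymp\e,\quad|\beta_{m+1}|\asymp\e^{1+w},\qquad\text{so}\qquad
\tau\asymp\e^w,\quad c\asymp\e^{1+w/2},
\]
where $\asymp$ means that the ratio stays between two positive constants.

Let $\ell$ be a nonzero linear form on $V_j$ spanning the $B$-invariant line of
$V_j^*$. (For $\Phi=\theta$ this is evaluation at $e_1$.) Then
\[
|\ell(\Phi(pb_\e))|=c^k\tau^{-j/2}\,|\ell(\Phi(p))|,\qquad
c^k\tau^{-j/2}\asymp\e^{(k(w+2)-jw)/2}.
\]
The exponent is not positive, so \eqref{limit} forces $\ell(\Phi(p))=0$.

By continuity, $\ell\circ\Phi$ vanishes at all points of $P$ lying over
$\mathcal R$. These points fill a nonempty open subset of each fiber of
$P\to N$. The translates of $\ell$ by an open subset of $G$ span $V_j^*$, by
analyticity and irreducibility. Hence $\Phi=0$.
\end{proof}

The condition of the lemma reads $j\geq3k$ for $m\geq4$ and $j\geq2k$ for
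$m=3$. We draw four conclusions.

\begin{itemize}
\item[(a)] $\theta=0$, because $\theta$ has type $V_{2m-1}$.
\item[(b)] $T$ takes values in a single submodule of type $V_1$. Indeed, only
odd $j$ occur in $\Lambda^2V^*\otimes V$. By \eqref{CG} the module $V_1$ occurs
once, since exactly one of $2m$ and $2m-2$ is divisible by 4.
\item[(c)] $\nabla T=0$, because by (b) its values lie in
$V\otimes V_1\cong V_{2m}\oplus V_{2m-2}$.
\item[(d)] If $m=3$, then $S$ takes values in $\g$. Indeed,
$\mathfrak{gl}(V)=V_0\oplus V_2\oplus\dots\oplus V_{4m-2}$ and
$\g=V_0\oplus V_2$.
\end{itemize}

\subsection{The Jacobi identities}

\begin{lemma}\label{bianchi}
Let $R\in\Lambda_0^2\otimes\g$ and $S\in\mathfrak{gl}(V)$, and assume $S\in\g$
if $m=3$. If
\[
\sum_{\mathrm{cyc}}\bigl(R(u_1,u_2)u_3+\omega(u_1,u_2)Su_3\bigr)=0
\]
for all $u_1,u_2,u_3\in V$, then $R=0$ and $S=0$.
\end{lemma}

\begin{proof}
First let $m\geq4$ and $k\leq2m-2$. One of the disjoint pairs $\{3,2m-2\}$ and
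$\{4,2m-3\}$ does not contain $k$; call it $\{i,j\}$. Elements of $\g$ are
tridiagonal. So the $e_{2m}$-coordinate of the identity for $e_i,e_j,e_k$ says
that the $e_{2m}$-coordinate of $Se_k$ is zero. The operators $S$ that occur in
solutions form an $\mathfrak{sl}_2$-submodule of the multiplicity free module
$\mathfrak{gl}(V)$. The summand $V_{2l}$ contains $E^l$, and
$E^le_{2m-l}=e_{2m}$. Hence no summand with $l\geq2$ occurs, and $S\in\g$ for
$m\geq4$ as well.

Now $R'=R+\omega\otimes S$ is $\g$-valued and
$\sum_{\mathrm{cyc}}R'(u_1,u_2)u_3=0$. For a triple as in (I) the three terms
vanish separately. Thus $R'=0$, and \eqref{CG} gives $R=0$ and $S=0$.
\end{proof}

\begin{proposition}\label{zero}
The functions $T,R,\theta,S,U$ vanish identically.
\end{proposition}

\begin{proof}
1. By (c), the $\xi$-part of the Jacobi identity for
$\xi_{u_1},\xi_{u_2},\xi_{u_3}$ is
\[
\sum_{\mathrm{cyc}}\bigl(R(u_1,u_2)u_3+\omega(u_1,u_2)Su_3\bigr)
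=-\sum_{\mathrm{cyc}}T\bigl(T(u_1,u_2),u_3\bigr).
\]
By (d), \eqref{Rnorm} and Lemma \ref{bianchi}, the pair $(R,S)$ is a fixed
equivariant homogeneous quadratic function of $T$. By (b) and $S^2V_1=V_2$,
every nonzero component of $R$ has type $V_2$. In particular $R$ is
$\mathfrak{sl}_2$-valued, since $\Lambda_0^2$ does not contain $V_2$.

2. Applying the first line of \eqref{structure} to the function $T$ and using
(c), we get $\omega(u,v)\,\eta T=R(u,v)\cdot T$. By \eqref{Rnorm} both sides
vanish. Thus $\eta T=0$, and $R(u,v)$ annihilates $T$.

At a point where $T=0$ we have $R=0$ by step 1. At a point where $T\neq0$, the
annihilator of $T$ in $\mathfrak{sl}_2$ is a line, so $R=\rho\otimes A$ with
$\rho\in\Lambda_0^2$ and $0\neq A\in\mathfrak{sl}_2$. Suppose that $\rho$ has a
nonzero component in some $V_j$, necessarily with $j\geq4$. Then $R$ has a
nonzero component of type $V_{j+2}$, because the projection
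$V_j\otimes V_2\to V_{j+2}$ is multiplication of binary forms. This contradicts
step 1. So $R=0$ everywhere.

3. The vertical part of the same Jacobi identity now reads
$\sum_{\mathrm{cyc}}\omega(u_1,u_2)U(u_3)=0$, whence $U=0$. The fields $\xi_u$
and $\eta$ therefore span an involutive distribution. The functions $T$ and $S$
are constant on its leaves. Hence for each $p\in P$ the formulas
\[
[u,v]=T(u,v)+\omega(u,v)\eta,\qquad[\eta,u]=Su
\]
define a Lie algebra $\mathfrak h=V\oplus\R\eta$. An element of $\g$ that
annihilates $T(p)$ also annihilates $S(p)$, by step 1. It thus acts on
$\mathfrak h$ as a derivation, multiplying $\eta$ by the value of $\chi$.

4. Suppose that $T(p)\neq0$. By (b), after moving $p$ in its fiber we may assume
that $E\cdot T=0$ and $H\cdot T=T$. Since $\mathrm{Id}\cdot T=-T$, both $E$ and
$\frac12(H+\mathrm{Id})$ are derivations of $\mathfrak h$. The second defines a
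grading in which $f_i=e_{m+i}$ has degree $i$ for $1-m\leq i\leq m$, and $\eta$
has degree 1.

We claim that $\mathfrak h$ is solvable. Its radical $\mathfrak r$ is stable
under both derivations. Suppose that $\mathfrak l=\mathfrak h/\mathfrak r$ is
nonzero. The grading of the semisimple algebra $\mathfrak l$ is inner, so
$\mathfrak l_0$ contains a Cartan subalgebra and
$\dim\mathfrak l_i=\dim\mathfrak l_{-i}$. As $\mathfrak h_0=\R f_0$, we get
$f_0\notin\mathfrak r$, and $\mathfrak l$ has rank 1 and dimension 3. But
$f_0=Ef_{-1}=E^2f_{-2}$, where $f_{-2}$ exists because $m\geq3$. Hence
$f_{-1},f_{-2}\notin\mathfrak r$ and $\dim\mathfrak l\geq5$, a contradiction.

5. A derivation of a solvable real Lie algebra maps it into its nilradical
\cite[Chapter III]{Jac}. So $\ad f_0=\ad(Ef_{-1})$ is nilpotent and has zero
trace on each $\mathfrak h_j$. This trace is the coefficient of $f_j$ in
$T(f_0,f_j)$; for $j=1$ we use here that $[f_0,\eta]\in V$. Therefore
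$T(f_0,\cdot)=0$. The identity
\[
E\,T(u,v)=T(Eu,v)+T(u,Ev)
\]
then gives $T(f_i,\cdot)=0$ for all $i\geq0$. Finally, let $i,j<0$. If
$i+j<1-m$, then $T(f_i,f_j)=0$ by degree. Otherwise $T(f_i,f_j)=cf_{i+j}$.
Applying $E^{-i-j}$ expresses $cf_0$ as a combination of the vectors
$T(f_l,f_{-l})$, which are all zero. Thus $T(p)=0$, contrary to the assumption
of step 4.

So $T=0$ everywhere, and $S=0$ by step 1.
\end{proof}

\begin{proposition}\label{maxclass}
A Wilczynski flat distribution is flat at every point of maximal class.
\end{proposition}

\begin{proof}
By Proposition \ref{zero}, the canonical frames of $D$ and $D_0$ have the same
constant structure functions. So there is a local diffeomorphism that matches
the frames and takes a given point of one bundle to a given point of the other.
Choose these points over regular points. The diffeomorphism descends to $P/B$,
that is, to $\mathcal R$. It preserves $\mathcal J$, because by \eqref{adapted}
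the preimage of $\mathcal J$ in $P$ is spanned by the fundamental fields and
$\xi_{e_1},\dots,\xi_{e_m}$. Since $D^2\neq D$, the Cauchy characteristic
distribution of $\mathcal J$ is $\ker\pi_*$. Hence the map descends further to a
local equivalence between $D$ and $D_0$.
\end{proof}

\section{Absence of points of non-maximal class}\label{singular}

\begin{lemma}\label{ball}
Let $\Sigma\subset M$ be closed, nonempty and different from $M$. Then there are
a point $q\in\Sigma$ and an open half-plane in $D(q)$ such that every smooth
curve leaving $q$ with velocity in this half-plane lies outside $\Sigma$ for
small $t>0$.
\end{lemma}

\begin{proof}
Bony's theorem \cite{Bony} says that a closed set is invariant under the flow of
a smooth vector field, provided that the field is tangent to the boundary of
every open coordinate ball disjoint from the set at each point where this
boundary meets the set. By the Rashevskii--Chow theorem, $\Sigma$ is not
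invariant under all sections of $D$. So some ball disjoint from $\Sigma$ touches
$\Sigma$ at a point $q$ where $D(q)$ is transversal to its boundary. Take the
vectors of $D(q)$ that point into the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be Wilczynski flat, and let $\Sigma$ be the closed set of points where
its class is not maximal. By Proposition \ref{maxclass}, $D$ is flat outside
$\Sigma$, and $\Sigma\neq M$ by Theorem \ref{A}. Suppose that $\Sigma$ is
nonempty, and take $q$ as in Lemma \ref{ball}.

For $v$ in the half-plane choose an extremal $\lambda(t)$ whose trajectory
$c(t)$ has $c(0)=q$ and $\dot c(0)=v$. By Lemma \ref{invariant} it has no
regular points. For small $t>0$ the point $c(t)$ lies in a \emph{flat chart},
that is, a chart in which $D=D_0$. In any such chart Lemma \ref{lines} applies
to $\lambda(t)$.

1. Fix a section $\widetilde X_3$ of $D^2$ near $q$ that is transversal to $D$.
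The formula
\[
Q(a,b)=[a,[b,\widetilde X_3]]\bmod D^3
\]
defines a smooth symmetric tensor on $D$ with values in $TM/D^3$. In a flat
chart its kernel is spanned by $\partial_{y_m}$. Hence
\begin{equation}\label{kernel}
Q_{c(t)}(\dot c(t),\cdot)=0\qquad\text{for small }t\geq0 .
\end{equation}
Taking $t=0$ and varying $v$, we get $Q_q=0$.

Let $Q'_v$ be the derivative of $Q$ at $q$ in the direction $v\in D(q)$. By
\eqref{kernel}, $Q'_v(v,\cdot)=0$ for $v$ in the half-plane, and so for all
$v$. Each scalar component of $Q'_v$ is thus a linear family of degenerate
forms. It equals $\alpha(v)\ell^2$ for some linear forms $\alpha,\ell$ on
$D(q)$. The identity $\alpha(v)\ell(v)\ell=0$ shows that it is zero. Therefore
\begin{equation}\label{secondorder}
Q_{c(t)}=O(t^2).
\end{equation}

2. Fix one of these extremals. The twisted cubics given by Lemma \ref{lines} in
overlapping flat charts share an arc, so they coincide. Thus for small $t>0$,
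and by continuity for $t=0$, the space $J(t)$ lies on the embedded circle formed
by the tangent lines of a single twisted cubic. Since $J$ is immersed, a
projective parameter of the cubic near $J(0)$ is a smooth parameter on the
extremal up to $t=0$. We take it as $t$, keeping the origin and the orientation.
Then in each flat chart $s(t)=y_m(c(t))$ is a fractional linear function of $t$.
So $|\dot s|^{-1/2}$ is locally an affine function of $t$.

3. Choose a basis $Y,Z$ of $D$ near $q$ with $Y(c(t))=\dot c(t)$. Normalize the
covector $\lambda(t)$ so that it is transported by the flow of $Y$. In a flat
chart, the Lie derivative $L_Y\vartheta_i=\iota_Yd\vartheta_i$ vanishes along
$c$ for $i\leq m-2$, and $\vartheta_0,\dots,\vartheta_{m-3}$ span
$(D^3)^\perp$. Let $\mu(t)$ be the covector transported by the flow of $Y$ that
equals $\vartheta_{m-3}$ in one flat chart. It is smooth up to $t=0$, and in
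every flat chart along $c$ it is a combination of
$\vartheta_0,\dots,\vartheta_{m-3}$ with locally constant coefficients. Put
\[
\psi(t)=\frac{\mu\bigl((\ad Z)^3Y\bigr)}
{\bigl|\lambda\bigl((\ad Z)^2Y\bigr)\bigr|^{3/2}} .
\]
The denominator does not vanish, even at $t=0$, because $\lambda$ annihilates
$D^2$ and $(\ad Y)^2Z$ but not $D^3$. By \eqref{secondorder}, $\psi=O(t^2)$.

In a flat chart we have $Y=\dot sX_2$ and $Z\equiv\beta X_1$ modulo $X_2$ along
$c$, with $\beta\neq0$. Hence
\[
\lambda\bigl((\ad Z)^2Y\bigr)=\beta^2\dot s\,\lambda(F_3),\qquad
\mu\bigl((\ad Z)^3Y\bigr)=\beta^3\dot s\,\mu(F_4),
\]
where $\lambda(F_3)$ and $\mu(F_4)$ are locally constant. So $\psi$ is locally a
constant multiple of $|\dot s|^{-1/2}$. By step 2 it is affine for small $t>0$,
and being $O(t^2)$ it vanishes. But $\mu(F_4)\neq0$ in the chart where
$\mu=\vartheta_{m-3}$. This contradiction shows that $\Sigma$ is empty.
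\end{proof}

\section{The submaximally symmetric models}\label{submax}

In this section $n\geq5$.

\begin{lemma}\label{unique}
An infinitesimal symmetry of $D$ that vanishes on a nonempty open set vanishes
on $M$.
\end{lemma}

\begin{proof}
Otherwise apply Lemma \ref{ball} to the support of the symmetry $\zeta$. We
obtain a point $q$ of the support and a point $\lambda$ over $q$ whose
trajectory leaves the support. The same is then true for all $\lambda'$ near
$\lambda$. So the field induced by $\zeta$ on $N$ vanishes near $\phi(\lambda)$.
This means that $\zeta(\pi(\lambda'))$ is tangent to the trajectory of
$\lambda'$. By \eqref{extremal}, the direction of this trajectory varies when
$\lambda'$ varies in a fiber of $\pi$. Hence $\zeta=0$ near $q$, a
contradiction.
\end{proof}

The distribution $D_r$ has the following algebra of symmetries $\mathfrak s_r$,
of dimension $2n-3$. Let $\mathcal S$ be the solution space of the linear
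differential equation with characteristic polynomial \eqref{charpoly}. This is
the Euler--Lagrange equation of the Lagrangian in \eqref{model}. Adding a
solution to $y$ therefore changes the Lagrangian by a total derivative and gives
a symmetry. Together with $\partial_z$ these symmetries span a Heisenberg
algebra $\mathfrak h_r$ of dimension $2m+1$. The algebra $\mathfrak s_r$ is
spanned by $\mathfrak h_r$, $\partial_x$ and the generator of \eqref{scaling}.
Its derived algebra is $\mathfrak h_r$, and it acts on
$\mathfrak h_r/\R\partial_z\cong\mathcal S$ by the operators $a\frac d{dx}+b$,
$a,b\in\R$.

The next lemma rests on the observation about spectra of $\mathfrak{sl}_2$ made
in \cite[Proposition 1]{DZ13}.

\begin{lemma}\label{embed}
If $\mathfrak s_r$ embeds in the symmetry algebra of a germ of $D_0$, then $r$
is exceptional.
\end{lemma}

\begin{proof}
We complexify. In both cases of Theorem \ref{B}, every maximal solvable
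subalgebra is conjugate to $\mathfrak b\ltimes\mathfrak{heis}_{2m+1}$. Here
$\mathfrak b=\spn\{\mathrm{Id},H,E\}$, and $\mathfrak{heis}_{2m+1}$ modulo its
center is $V_{2m-1}$. So we may assume that the solvable algebra
$\mathfrak s_r$ lies in this subalgebra.

Then $\mathfrak h_r$ has codimension 1 in the nilpotent algebra
$\mathbb CE\ltimes\mathfrak{heis}_{2m+1}$. It therefore contains the derived
algebra of the latter, and in particular $e_2$. Since $\mathfrak h_r$ is
two-step nilpotent and $E^2e_2\neq0$, none of its elements has a nonzero
$E$-component. Hence $\mathfrak h_r=\mathfrak{heis}_{2m+1}$. The operator
$\frac d{dx}$ on $\mathcal S$ is thus conjugate to an element of $\mathfrak b$
acting on $V_{2m-1}$. Its eigenvalues, which are the roots of \eqref{charpoly},
form an arithmetic progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\mathfrak s$ be the symmetry algebra of $D$. By Lemma \ref{unique} it
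embeds in the symmetry algebra of every germ of $D$. By Theorem \ref{main}, $D$
is not Wilczynski flat, so Theorem \ref{C} gives $\dim\mathfrak s\leq2n-3$.

Suppose that equality holds. By Theorem \ref{C}, $\mathfrak s\cong\mathfrak s_r$
for some non-exceptional $r$. By Lemma \ref{embed}, $D$ is flat at no point. By
Theorem \ref{main}, it is Wilczynski flat on no nonempty open set. Applying
Theorem \ref{C} again, we find in every nonempty open set a point where $D$ is
equivalent to some $D_{\tilde r}$ with
$\mathfrak s_{\tilde r}\cong\mathfrak s\cong\mathfrak s_r$.

Among the operators $a\frac d{dx}+b$ on $\mathcal S$, the traceless ones are the
multiples of $\frac d{dx}$. So the abstract algebra $\mathfrak s_r$ determines
the roots of \eqref{charpoly} up to a common real factor. Thus
$\tilde r_i=c^{2i}r_i$ for some $c\neq0$, and a rescaling of $x$ and $z$ takes
$D_{\tilde r}$ to $D_r$. The open set on which $D$ is locally equivalent to
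$D_r$ is therefore dense.
\end{proof}

\begin{remark}\label{example}
In contrast with Theorem \ref{main}, the equivalence in Theorem \ref{gap} can
fail at some points. On $\R^6$ with coordinates $(x,v,a_0,a_1,a_3,z)$ consider
the distribution
\[
da_k=x^kv\,dx\quad(k=0,1,3),\qquad dz=v^2dx .
\]
Its growth vector is $(2,3,5,6)$ for $x\neq0$ and $(2,3,5,5,6)$ for $x=0$. So at
the points with $x=0$ it is equivalent to no $D_r$, flat or not. Nevertheless it
has $9=2n-3$ independent symmetries. They come from the four translations in
$a_k$ and $z$, the three shifts $v\mapsto v+sx^k$ with $k=0,1,3$, and the
rescalings of $x$ and of $v$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} A. Agrachev, I. Zelenko, Geometry of Jacobi curves I,
J. Dynam. Control Systems 8 (2002), 93--140.

\bibitem{Bel} A. Bella\"iche, The tangent space in sub-Riemannian geometry,
in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

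\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Bryant} R. Bryant, Two exotic holonomies in dimension four, path
geometries, and twistor theory, Proc. Sympos. Pure Math. 53 (1991), 33--88.

\bibitem{Cartan} \'E. Cartan, Les syst\`emes de Pfaff \`a cinq variables et les
\'equations aux d\'eriv\'ees partielles du second ordre,
Ann. Sci. \'Ecole Norm. Sup. (3) 27 (1910), 109--192.

\bibitem{DDZ} N. Day, B. Doubrov, I. Zelenko, Symplectification of rank 2
distributions, normal Cartan connections, and Cartan prolongations,
arXiv:2506.09232.

\bibitem{DayZ} N. Day, I. Zelenko, Canonical frames for bracket generating
rank 2 distributions which are not Goursat, arXiv:2508.09307.

\bibitem{Dou} B. Doubrov, Generalized Wilczynski invariants for non-linear
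ordinary differential equations, IMA Vol. Math. Appl. 144, Springer, 2008,
25--40.

\bibitem{DZ09} B. Doubrov, I. Zelenko, On local geometry of non-holonomic
rank 2 distributions, J. London Math. Soc. (2) 80 (2009), 545--566.

\bibitem{DZvar} B. Doubrov, I. Zelenko, Equivalence of variational problems of
higher order, Differential Geom. Appl. 29 (2011), 255--270; arXiv:1004.1730.

\bibitem{DZ13} B. Doubrov, I. Zelenko, Geometry of rank 2 distributions with
nonzero Wilczynski invariants and affine control systems with one input,
arXiv:1301.2797.

\bibitem{DT} M. Dunajski, P. Tod, Paraconformal geometry of $n$th-order ODEs,
and exotic holonomy in dimension four, J. Geom. Phys. 56 (2006), 1790--1809.

\bibitem{Jac} N. Jacobson, Lie Algebras, Interscience, New York, 1962.

\bibitem{Kr} B. Kruglikov, The gap phenomenon in the dimension study of finite
type systems, arXiv:1111.6315.

\bibitem{KT} B. Kruglikov, D. The, The gap phenomenon in parabolic geometries,
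J. Reine Angew. Math. 723 (2017), 153--215; arXiv:1303.1307.

\bibitem{Tanaka} N. Tanaka, On differential systems, graded Lie algebras and
pseudo-groups, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{Wil} E. J. Wilczynski, Projective Differential Geometry of Curves and
Ruled Surfaces, Teubner, Leipzig, 1906.

\bibitem{Zvar} I. Zelenko, On variational approach to differential invariants
of rank two distributions, Differential Geom. Appl. 24 (2006), 235--259.

\bibitem{Zcart} I. Zelenko, Fundamental form and the Cartan tensor of
$(2,5)$-distributions coincide, J. Dyn. Control Syst. 12 (2006), 247--276.

\end{thebibliography}
\end{document}
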